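\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=(\roman*),itemsep=1pt,topsep=3pt}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\mathcal R}
\newcommand{\HH}{\mathcal H}

\title{A short proof of the cofinite regularity theorem\\
for $F$-irregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $F$-irregular if no two of its vertices lie in the same number of
copies of $F$. Zhang proved that, for every connected non-star $F$ on at least
three vertices and all large $r$, there is an $r$-regular $F$-irregular graph of
diameter two and order $r+o(r)$. We give a short proof that uses one explicit
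construction for all patterns and needs no computer verification. The host is
close to a Tur\'an graph. Each vertex is joined to an interval of vertices and
to one matching partner. The position of the interval separates most rooted
counts, and the partner separates the rest. The proof also bounds the order by
$r+O_F(r^{1-1/(4g-9)})$, where $g$ is the girth of $F$, taken to be $3$ for
trees. For triangles this lowers the known exponent $0.829\ldots$ to $2/3$.
\end{abstract}

\section{Introduction}\label{sec:intro}
A regular graph can have vertices that are all told apart by a single subgraph
count. Given graphs $F$ and $G$, let $d_F^G(v)$ be the number of subgraphs of
$G$, induced or not, that are isomorphic to $F$ and contain the vertex $v$. The
host $G$ is \emph{$F$-irregular} when $d_F^G$ is injective. Following
Zhang~\cite{Zhang}, let the \emph{regularity spectrum} $\Spec(F)$ be the set of
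integers $r$ for which some connected $r$-regular graph with at least $|V(F)|$
vertices is $F$-irregular.

Stars cannot separate the vertices of a regular host. For $s\ge2$ and $r\ge1$,
counting first the stars centered at $v$ and then those with $v$ as a leaf gives
\begin{equation}\label{eq:star}
 d_{K_{1,s}}^G(v)=\binom rs+r\binom{r-1}{s-1}
\end{equation}
at every vertex of an $r$-regular graph. The main theorem of~\cite{Zhang} says
that there is no other obstruction at large degree. Our purpose is to give it a
simpler proof.

\begin{theorem}[Cofinite regularity spectrum~{\cite[Theorem~1.1]{Zhang}}]
\label{thm:main}
Let $F$ be a connected graph of order at least three. For a star $F$, the set
$\Spec(F)$ is empty. For any other $F$ there is an integer $r_F$ such that each
integer $r\ge r_F$ is the degree of a connected regular $F$-irregular graph
$G_r$ of diameter exactly two, with $|V(G_r)|/r\to1$ as $r\to\infty$.
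\end{theorem}

The same argument saves a power of $r$ in the order for every pattern. Put
\[
 g=\begin{cases}
 \text{the girth of $F$},&\text{if $F$ contains a cycle},\\
 3,&\text{if $F$ is a tree}.
 \end{cases}
\]

\begin{theorem}[Power bound for the order]\label{thm:order}
The hosts in Theorem~\ref{thm:main} can be chosen so that
\[
 |V(G_r)|=r+O_F\bigl(r^{1-1/(4g-9)}\bigr).
\]
In particular, the order is $r+O_F(r^{2/3})$ if $F$ contains a triangle or is a
non-star tree.
\end{theorem}

A power bound is proved in~\cite[Theorem~1.3]{Zhang} for $K_3$ and $P_4$, with
exponent $\log29/\log58=0.829\ldots$. That result has a numerical constant and
threshold; we do not compute ours.

\subsection{Related work}
Chartrand, Holbert, Oellermann and Swart~\cite{CHOS} defined $F$-degrees and
conjectured that every connected $F$ of order at least three has a nontrivial
$F$-irregular host. Dovzhenok and Filuta~\cite{DF} and Schreib~\cite{Schreib}
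proved this with hosts that are not regular. Both proofs order most vertices
along a chain of nested neighborhoods and alter a few edges to deal with the
others.

Chartrand, Erd\H{o}s and Oellermann~\cite{CEO} asked for a regular
$K_3$-irregular graph, as did Berikkyzy et al.~\cite{Berikkyzy}. Stevanovi\'c
et al.~\cite{Stevanovic} found the first examples, and it is now known that
$\Spec(K_3)=\{9,10,\ldots\}$; see~\cite{ZhangK3,HKS}. The construction
in~\cite{ZhangK3} balances threshold blocks against a complementary pattern to
keep the degree constant, and then removes coincidences by switches. We take
from~\cite{DF,Schreib,ZhangK3} the plan of a slowly varying neighborhood
followed by a small perturbation.

The only earlier proof of Theorem~\ref{thm:main} that we know
is Zhang's~\cite{Zhang}. It forms iterated lexicographic products of
computer-certified seed graphs and treats four classes of patterns separately.
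It reaches the prescribed degree through an irrational rotation, and at girth
five or more it uses spectral amplification, with a second rotation for odd
girth. We keep three ideas from that paper: the host is nearly complete,
partition inversion removes the tree quotients, and the leading term comes from
a shortest cycle or from a four-vertex path with its ends identified. No result
of~\cite{Zhang} is assumed. The external tools are M\"obius inversion for
homomorphism counts~\cite[Section~5.2]{Lovasz} and inclusion--exclusion for
colorings, as in Whitney~\cite{Whitney}.

\subsection{Proof strategy}
We arrange $N$ vertices in $q$ columns of equal size and group the columns into
the $k$ parts of a Tur\'an graph. A single pair of inequalities defines an
$(r-1)$-regular graph $W$ close to this Tur\'an graph. Its automorphisms permute
the columns transitively. When a vertex moves one step up its column, it gains
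one neighbor in its own part and loses one in another part. The host $G$ is $W$
together with a perfect matching $\mu$.

The mechanism is easiest to see for triangles, where
\[
 d_{K_3}^G(v)=d_{K_3}^W(v)+|N_W(v)\cap N_W(\mu v)|
 +\#\{\text{matching edges inside }N_W(v)\}.
\]
The first term grows by about $N/k$ with each step up a column, while the other
two vary by only $O(N/q)$ over the whole graph. This separates different
heights. The second term drops by one when the partner $\mu v$ moves up a step.
We therefore give vertices of equal height partners at widely spaced heights,
in such a way that the third term hardly changes.

A general pattern has the same three terms. Section~\ref{sec:counts} contains
two counting lemmas, Section~\ref{sec:host} defines the host,
Section~\ref{sec:estimates} estimates the three terms, and
Section~\ref{sec:proof} compares them.

\section{Rooted counts and shortest cycles}\label{sec:counts}
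Graphs are finite and simple. Fix a connected non-star graph $F$ of order
$h\ge3$. For a graph $H$ with root $a$, let $\hom_v(H,G)$ count the
homomorphisms $H\to G$ that send $a$ to $v$.

\begin{lemma}[Reduction to cyclic patterns]\label{lem:reduction}
There are an integer $p\ge3$, a finite family $\HH$ of connected rooted graphs
with between $3$ and $p$ vertices, and integers $\lambda_H$ $(H\in\HH)$, all
depending only on $F$, with the following properties.
\begin{enumerate}
\item Each member $H$ of order $p$ has $\lambda_H>0$ and no cycle shorter than
$g$. At least one such member has its root on a $g$-cycle.
\item A regular graph $G$ is $F$-irregular if and only if the function
\[
 \Phi_G(v)=\sum_{H\in\HH}\lambda_H\hom_v(H,G)
\]
is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
The number of injective homomorphisms $F\to G$ whose image contains $v$ is
$|\Aut F|\,d_F^G(v)$. Classify them by the preimage $a$ of $v$. M\"obius
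inversion on the partition lattice gives
\[
 |\Aut F|\,d_F^G(v)=\sum_{a\in V(F)}\sum_\pi
 \Bigl(\prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)!\Bigr)\hom_v(F/\pi,G).
\]
Here $\pi$ runs over the partitions of $V(F)$ into independent sets. The
quotient $F/\pi$ has its parallel edges merged and is rooted at the block of
$a$. If $G$ is $r$-regular and $F/\pi$ is a tree, then
$\hom_v(F/\pi,G)=r^{|\pi|-1}$ for every $v$. Discard these terms and let the
others form $\HH$. Then (ii) holds.

If $F$ has a cycle, take $p=h$. The members of order $p$ are the rootings of
$F$, each with coefficient $1$, so (i) holds. If $F$ is a tree, it contains a
path with three edges, and identifying the ends of that path creates a
triangle. Take $p=h-1$. Every partition with $h-1$ blocks has coefficient $-1$,
so (i) holds after all signs are reversed.
\end{proof}

The next lemma supplies both leading coefficients needed in the proof.

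\begin{lemma}[Recoloring the end of a path]\label{lem:color}
Let $H$ have no cycle shorter than $g$. Let $P=a_0\ldots a_\ell$ be a path in
$H$ with $\ell\in\{1,2\}$, and let $\gamma(P)$ be the number of $g$-cycles
containing $P$. Give $a_0,\ldots,a_{\ell-1}$ color $1$, give $a_\ell$ color $j$,
and color the other vertices independently and uniformly from $\{1,\ldots,k\}$,
where $k\ge2$. If $\pi_j$ is the probability that no edge outside $P$ is
monochromatic, then
\[
 \pi_1-\pi_2=(-1)^{g-\ell}\gamma(P)\,k^{\ell+1-g}+O_H(k^{\ell-g}).
\]
\end{lemma}
\begin{proof}
By inclusion--exclusion,
\[
 \pi_j=\sum_{S\subseteq E(H)\setminus E(P)}(-1)^{|S|}
 \Pr(\text{every edge of $S$ is monochromatic}).
\]
If $S$ does not connect $a_\ell$ to another vertex of $P$, its term is the same
for $j=1$ and $j=2$. Otherwise the probability is $0$ for $j=2$. For $j=1$ it is
$k^{\ell-f}$, where $f$ is the number of edges in a maximal forest of
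$S\cup E(P)$.

In the latter case $S\cup E(P)$ contains a cycle, so $f\ge g-1$. Equality forces
this cycle to have length $g$ and to contain both ends of every edge of
$S\cup E(P)$. A $g$-cycle in $H$ has no chord, so $S\cup E(P)$ is then exactly
this cycle and $|S|=g-\ell$. Conversely, each $g$-cycle containing $P$ gives one
such $S$. The remaining terms have $f\ge g$.
\end{proof}

\section{Sliding windows and a perfect matching}\label{sec:host}
Let $C\ge4$ be a power of two, to be fixed in Section~\ref{sec:proof}, and let
$r\ge C^{4g-5}$ be an integer. Let $k$ be the largest power of two with
$C^4k^{4g-9}\le r$, and put
\[
 n=Ck^{g-3},\qquad q=nk=Ck^{g-2}.
\]
Then $k\ge C$ and $nq^3\le r$. Let $m$ be the least multiple of $q$ with
$(q-n)m\ge r$, and put $N=qm$. Since $m>r/q$ and $0\le(q-n)m-r<q^2$, we have
\begin{equation}\label{eq:sizes}
 m\ge nq^2,\qquad N-m<nm+r\le N.
\end{equation}

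The vertex set is $V=\{0,\ldots,q-1\}\times\{0,\ldots,m-1\}$. The vertex $(i,x)$
has \emph{column} $i$ and \emph{height} $x$. Write $\oplus$ for bitwise addition
modulo two, and call $i\oplus j$ the \emph{offset} of two vertices in columns
$i$ and $j$. Having offset less than $n$ is an equivalence relation with $k$
classes of equal size, which we call \emph{parts}. Let $T$ be the complete
$k$-partite graph with these parts.

Every height can be written uniquely as $qs+t$ with $0\le s<m/q$ and $0\le t<q$.
For $0\le d<q$, define involutions of $V$ by
\[
 \sigma_d(i,x)=(i\oplus d,x),\qquad
 \rho_d(i,qs+t)=\bigl(i,qs+(t\oplus d)\bigr).
\]

\subsection{The window graph}
Join $(i,x)$ and $(j,y)$ in $W$ when
\begin{equation}\label{eq:window}
 nm\le(i\oplus j)m+x+y\le nm+r-2.
\end{equation}
For $u=(i,x)$ with $x\le m-2$, write $u^+=(i,x+1)$.

\begin{lemma}[Properties of the window]\label{lem:window}
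\leavevmode
\begin{enumerate}
\item The graph $W$ is simple and $(r-1)$-regular, and each $\sigma_d$ is an
automorphism of $W$.
\item The graphs $W$ and $T$ agree on all pairs whose offset is not $n-1$,
$q-2$ or $q-1$. In particular, they disagree on a fixed vertex and a uniformly
random vertex with probability at most $3/q$.
\item The set $N_W(u^+)$ is obtained from $N_W(u)$ by adding one vertex $z^+$,
at offset $n-1$ from $u$, and removing one vertex $z^-$, at offset $q-2$ or
$q-1$ from $u$.
\item For each vertex $z$ and each $d$, there are at most $2q$ vertices $u$ such
that exactly one of $u$ and $\rho_du$ lies in $N_W(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition~\eqref{eq:window} is symmetric and invariant under $\sigma_d$. At
offset at most $n-2$, its middle expression is at most $nm-2$. Such pairs are
therefore nonadjacent, and there are no loops. At offset between $n$ and $q-3$,
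the expression lies between $nm$ and $N-m-2$, so the pair is adjacent
by~\eqref{eq:sizes}. This proves (ii).

Fix a column $i$ and give $(j,y)$ the \emph{position} $(i\oplus j)m+y$. This
numbers $V$ from $0$ to $N-1$. The neighbors of $(i,x)$ occupy the interval
\[
 [\,nm-x,\ nm+r-2-x\,]\subseteq[0,N-1],
\]
which completes (i). Raising $x$ by one adds position $nm-1-x$, which lies in
$[(n-1)m,nm)$, and removes position $nm+r-2-x$, which lies in $[N-2m,N)$. This
is (iii). Finally, cut the positions into consecutive runs of length $q$. The
map $\rho_d$ preserves every run, and an interval splits at most two runs. This
gives (iv).
\end{proof}

\subsection{The matching}
Define $\mu:V\to V$ by
\begin{equation}\label{eq:matching}
 \mu(i,qs+t)=\bigl(i\oplus2,\ qs'+(t\oplus2)\bigr),
 \qquad s+s'\equiv n(i\oplus t)\pmod{m/q},
\end{equation}
where $0\le s'<m/q$. The map leaves $i\oplus t$ unchanged, so it is an
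involution. The vertices $v$ and $\mu v$ have offset $2\le n-2$. They are
therefore distinct, lie in the same part, and are nonadjacent in $W$. Adding all
edges $\{v,\mu v\}$ to $W$ gives a simple $r$-regular graph $G$, which is our
host.

\begin{lemma}[Properties of the matching]\label{lem:matching}
\leavevmode
\begin{enumerate}
\item If $v\ne w$ have the same height, then the heights of $\mu v$ and $\mu w$
differ by at least $nq$.
\item For every $d$, we have $\sigma_d\mu\sigma_d=\rho_d\mu\rho_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the two vertices share $s$ and $t$. Their values of $n(i\oplus t)$
differ by at least $n$ and at most $n(q-1)\le m/q-n$. Hence their values of $s'$
differ by at least $n$. Both maps in (ii) are given by~\eqref{eq:matching} with
$n(i\oplus t\oplus d)$ in place of $n(i\oplus t)$.
\end{proof}

\section{Expansion and increments of the rooted count}\label{sec:estimates}
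In this section, implied constants depend on $F$ alone. In particular, they do
not depend on $C$, $r$ or the vertices involved. The root of each $H\in\HH$ is
called $a$. We write $\hom(H;a\mapsto v,b\mapsto u,\ldots)$ for the number of
homomorphisms from $H$ \emph{into $W$} with the indicated images. Put
\begin{align*}
 \Psi(v,u)&=\sum_{H\in\HH}\lambda_H\sum_{b\in N_H(a)}
   \hom(H-ab;\,a\mapsto v,\,b\mapsto u),\\
 \Theta(v)&=\sum_{H\in\HH}\lambda_H\sum_{bc\in E(H-a)}\ \sum_{u\in V}
   \hom(H-bc;\,a\mapsto v,\,b\mapsto u,\,c\mapsto\mu u).
\end{align*}
Each edge $bc$ is taken once; its orientation is immaterial because $\mu$ is an
involution.

\begin{lemma}[Effect of the matching]\label{lem:expansion}
There is a number $B$, independent of $v$, such that for all $v$ and $d$,
\begin{align}
 \Phi_G(v)&=\Phi_W(v)+\Psi(v,\mu v)+\Theta(v)+O(N^{p-3}),\label{eq:expand}\\
 \Psi(v,\mu v)+\Theta(v)&=B+O(N^{p-2}/q),\label{eq:flat}\\
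 \Theta(\sigma_dv)&=\Theta(v)+O(qN^{p-3}).\label{eq:theta}
\end{align}
\end{lemma}
\begin{proof}
Sort the homomorphisms $H\to G$ with $a\mapsto v$ by the number of edges of $H$
that go to matching edges. Those with none give $\Phi_W(v)$, and those with
exactly one give $\Psi(v,\mu v)+\Theta(v)$. Two distinct edges of $H$ form a
forest. Sending both to matching edges therefore leaves at most $p-3$ images to
be chosen freely. This proves~\eqref{eq:expand}.

For~\eqref{eq:flat}, fix $H$ and any edge $bc$, possibly incident with $a$.
Choose $\varphi:V(H)\to V$ uniformly among the $N^{|V(H)|-2}$ maps with
$\varphi(a)=v$ and $\varphi(c)=\mu\varphi(b)$. Every edge other than $bc$ has an
end whose image is uniform and independent of the image of the other end. By
Lemma~\ref{lem:window}(ii), replacing $W$ by $T$ changes the probability that
$\varphi$ is a homomorphism of $H-bc$ by $O(1/q)$. For $T$ this probability does
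not depend on $v$, since $\mu$ preserves each part and the parts have equal
size. Summing over $H$ and $bc$ gives~\eqref{eq:flat}.

For~\eqref{eq:theta}, fix $H$ and $bc\in E(H-a)$. Write $\sigma=\sigma_d$,
$\rho=\rho_d$ and
$f(v,u,u')=\hom(H-bc;\,a\mapsto v,\,b\mapsto u,\,c\mapsto u')$. Since $\sigma$
is an automorphism of $W$, Lemma~\ref{lem:matching}(ii) gives
\[
 \sum_uf(\sigma v,u,\mu u)=\sum_uf(v,u,\sigma\mu\sigma u)
 =\sum_uf(v,u,\rho\mu\rho u)=\sum_uf(v,\rho u,\rho\mu u).
\]
Compare the last sum with $\sum_uf(v,u,\mu u)$. Fix the images of all vertices
other than $b$ and $c$, with $a\mapsto v$; there are at most $N^{p-3}$ choices.
By Lemma~\ref{lem:window}(iv), for all but $O(q)$ vertices $u$, applying $\rho$
to $u$ and to $\mu u$ changes none of their adjacencies to the fixed images. As
the edge $bc$ has been deleted, these $u$ contribute equally to the two sums.
\end{proof}

Let $\gamma_H$ be the number of $g$-cycles through the root of $H$, and put
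\[
 \kappa=2\sum_{H\in\HH,\ |V(H)|=p}\lambda_H\gamma_H.
\]
By Lemma~\ref{lem:reduction}(i), $\kappa>0$.

\begin{lemma}[One-step increments]\label{lem:step}
If $u$ has height at most $m-2$ and $v$ is at offset $2$ from $u$, then
\begin{align}
 \Phi_W(u^+)-\Phi_W(u)
   &=\bigl((-1)^{g-1}\kappa C+O(1)\bigr)N^{p-2}/q,\label{eq:step1}\\
 \Psi(v,u^+)-\Psi(v,u)
   &=\bigl((-1)^{g}\kappa C+O(1)\bigr)N^{p-3}/n.\label{eq:step2}
\end{align}
\end{lemma}
\begin{proof}
We prove both at once, with $\ell=1$ for~\eqref{eq:step1} and $\ell=2$
for~\eqref{eq:step2}. Put $a_0=a$. A term of $\Phi_W(u)$ prescribes
$a_0\mapsto u$. A term of $\Psi(v,u)$ deletes an edge $a_0a_1$ and prescribes
$a_0\mapsto v$ and $a_1\mapsto u$. In either case we move the image of
$a_{\ell-1}$ from $u$ to $u^+$. Call the unprescribed vertices of $H$
\emph{free}.

\emph{Reduction to paths.}
Take $z^+$ and $z^-$ from Lemma~\ref{lem:window}(iii). The move can affect
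whether a placement of the free vertices is a homomorphism only if some free
neighbor $a_\ell$ of $a_{\ell-1}$ is placed at $z^+$ or $z^-$. A term with
$|V(H)|<p$ therefore changes by $O(N^{p-\ell-2})$. Suppose $|V(H)|=p$. Only
$O(N^{p-\ell-2})$ placements put two free vertices in $\{z^+,z^-\}$. A placement
with $a_\ell\mapsto z^+$ can count only after the move, and one with
$a_\ell\mapsto z^-$ only before it. Up to $O(N^{p-\ell-2})$, the change is thus
the sum over $a_\ell$ of
\begin{equation}\label{eq:path}
 \hom\bigl(H-E(P);\,a_{\ell-1}\mapsto u^+,\,a_\ell\mapsto z^+\bigr)
 -\hom\bigl(H-E(P);\,a_{\ell-1}\mapsto u,\,a_\ell\mapsto z^-\bigr),
\end{equation}
where $P=a_0\ldots a_\ell$, and $a_0\mapsto v$ is understood when $\ell=2$.

\emph{Comparison with the Tur\'an graph.}
Replace $W$ by $T$ in~\eqref{eq:path}. By Lemma~\ref{lem:window}(ii), the edges
with an end outside $P$ cause an error $O(N^{p-\ell-1}/q)$. The only other
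possible edge is $a_0a_2$, when $\ell=2$. Its image is $vz^+$ or $vz^-$, whose
offset is one of
\[
 2\oplus(n-1)=n-3,\qquad 2\oplus(q-2)=q-4,\qquad 2\oplus(q-1)=q-3.
\]
The graphs $W$ and $T$ agree at these offsets, so this edge causes no error.
Now $v,u,u^+,z^+$ lie in one part and $z^-$ lies in another. Regarding the parts
as colors, Lemma~\ref{lem:color} shows that~\eqref{eq:path} equals
\[
 N^{p-\ell-1}\Bigl((-1)^{g-\ell}\gamma(P)\,k^{\ell+1-g}
 +O(k^{\ell-g})+O(1/q)\Bigr).
\]

\emph{Summation.}
Each $g$-cycle through $a$ contains exactly two paths of length $\ell$ starting
at $a$. Hence the numbers $\lambda_H\gamma(P)$ sum to $\kappa$. Since $k\ge C$
and $N\ge q=Ck^{g-2}$, each of $k^{\ell-g}$, $1/q$ and $1/N$ is at most
$k^{\ell+1-g}/C$. The total change is therefore
\[
 \bigl((-1)^{g-\ell}\kappa C+O(1)\bigr)\,N^{p-\ell-1}\,\frac{k^{\ell+1-g}}{C}.
\]
The last fraction is $1/q$ for $\ell=1$ and $1/n$ for $\ell=2$.
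\end{proof}

\section{Proof of the classification and the order bound}\label{sec:proof}
\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:order}]
If $F$ is a star, then $d_F^G$ is constant on every regular graph,
by~\eqref{eq:star} for $r\ge1$ and trivially for $r=0$. Hence
$\Spec(F)=\varnothing$.

Otherwise, let $K=K(F)\ge1$ bound the implied constants in
Lemmas~\ref{lem:expansion} and~\ref{lem:step}. Fix a power of two $C\ge4$ with
$\kappa C>5K$. For $r\ge C^{4g-5}$, let $G_r=G$ be the $r$-regular graph of
Section~\ref{sec:host}. The increments in~\eqref{eq:step1} then all have the
same sign, and so do those in~\eqref{eq:step2}. Also $\Phi_W(v)$ depends only on
the height of $v$, because the maps $\sigma_d$ are automorphisms of $W$. Let $v$
and $w$ be distinct vertices.

\smallskip\noindent\emph{Case 1: $v$ and $w$ have different heights.}
Summing~\eqref{eq:step1} along a column gives
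$|\Phi_W(v)-\Phi_W(w)|\ge(\kappa C-K)N^{p-2}/q$. By~\eqref{eq:expand},
\eqref{eq:flat} and $N\ge q$,
\[
 |\Phi_G(v)-\Phi_G(w)|\ge(\kappa C-5K)N^{p-2}/q>0.
\]

\smallskip\noindent\emph{Case 2: $v$ and $w$ have the same height.}
Write $w=\sigma_dv$. Then $\Phi_W(w)=\Phi_W(v)$ and
$\Psi(w,\mu w)=\Psi(v,\sigma_d\mu w)$. The vertices $\mu v$ and $\sigma_d\mu w$
both lie in the column at offset $2$ from $v$. By Lemma~\ref{lem:matching}(i),
their heights differ by at least $nq$. Summing~\eqref{eq:step2} between them
gives
\[
 |\Psi(v,\mu v)-\Psi(w,\mu w)|\ge(\kappa C-K)\,qN^{p-3}.
\]
By~\eqref{eq:expand} and~\eqref{eq:theta},
\[
 |\Phi_G(v)-\Phi_G(w)|\ge(\kappa C-4K)\,qN^{p-3}>0.
\]

\smallskip
Thus $\Phi_G$ is injective, and $G$ is $F$-irregular by
Lemma~\ref{lem:reduction}(ii).

By~\eqref{eq:sizes}, $0<N-r<(n+1)m\le2N/k\le N/2$. Hence $r>N/2$, so any two
vertices have a common neighbor. Two vertices in the same column are
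nonadjacent. Therefore $G$ is connected and has diameter exactly two. The
maximality of $k$ gives $C^4(2k)^{4g-9}>r$, and so
\[
 N-r<\frac{4r}{k}=O_F\bigl(r^{1-1/(4g-9)}\bigr).
\]
In particular $N/r\to1$. Taking $r_F=\max\{h,C^{4g-5}\}$ also ensures
$N\ge|V(F)|$.
\end{proof}

\section{Consequences and open questions}\label{sec:conclusion}
The host depends on $F$ only through $g$ and $C$, and every sufficiently large
power of two is an admissible value of $C$. A single graph $G_r$ therefore
serves any finite family of connected non-star patterns with the same $g$. For
example, for fixed $h$ and all large $r$, one $r$-regular graph of order
$r+O_h(r^{2/3})$ is irregular for $K_3,\ldots,K_h$ and for every non-star tree
on at most $h$ vertices.

An $r$-regular $K_3$-irregular graph with $r\ge1$ has at least
$r+3+\sqrt{2r+4}$ vertices; see~\cite[Section~11.3]{Zhang}. The optimal exponent
for triangles thus lies between $1/2$ and $2/3$, and we do not know its value.
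We also do not know whether the exponent in Theorem~\ref{thm:order} can be
replaced by a constant less than one that is independent of the girth.

\end{document}
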